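\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Number of solutions to $a^x+b^y=c^z$]
{Number of solutions to $a^x+b^y=c^z$ and\\ the orders of $a$ and $b$ modulo $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Styer conjectured that, apart from listed triples, the equation $a^x+b^y=c^z$ with fixed coprime bases greater than 1 has at most one solution in positive integers.
Let $E$ be the greatest common divisor of the orders of $a$ and $b$ in $(\Z/c\Z)^\times/\{\pm1\}$.
Miyazaki and Pink proved the conjecture for $E=1$.
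We treat all values of $E$, uniformly in $c$: if there are two solutions, then $\log c\ll E^2\log (2E)$ and $\log\max\{a,b\}\ll E^3\log (2E)$, with explicit absolute constants.
Hence the conjecture holds for $E$ up to a constant times $\sqrt{\log c/\log\log c}$, while the known infinite family of exceptions has $E$ of size $\log c$.
The modulus $c$ may be replaced by a much smaller one.
The main tool is a version of Runge's method in which the coprimality of the bases supplies Runge's condition.
It is combined with linear forms in two $m$-adic logarithms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

We study the number of solutions to the equation
\begin{equation}\label{abc}
a^x+b^y=c^z
\end{equation}
in positive integers $x,y$ and $z$, where $a,b$ and $c$ are fixed pairwise coprime integers greater than 1.
It is one of the simplest unit equations, and it is closely related to Pillai's equation $a^x-b^y=c$, which has at most two solutions by a theorem of Bennett \cite{Be}.
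For \eqref{abc} the same bound was obtained by Scott and Styer \cite{ScSt} for odd $c$, by Hu and Le \cite{HuLe2} for large $\max\{a,b,c\}$, and by Miyazaki and Pink \cite{MP1} for all triples other than $(3,5,2)$ and $(5,3,2)$.
Two solutions occur infinitely often, because
\begin{equation}\label{family}
2+(2^k-1)=2^k+1,\qquad 2^{k+2}+(2^k-1)^2=(2^k+1)^2 .
\end{equation}
Scott and Styer \cite{ScSt} proposed the following description of all such cases.

\begin{conj}\label{conj}
Suppose that $a<b$, that none of $a,b,c$ is a perfect power, and that equation \eqref{abc} has more than one solution.
Then $(a,b,c)$ is of the form $(2,2^k-1,2^k+1)$ or is one of
\begin{gather*}
(3,5,2),\ (3,13,2),\ (2,5,3),\ (2,7,3),\ (2,3,11),\ (3,10,13),\ (2,3,35),\\
(2,89,91),\ (2,5,133),\ (2,3,259),\ (3,13,2200),\ (2,91,8283).
\end{gather*}
\end{conj}

The case $c=2$ is due to Scott \cite{Sc}.
Our starting point is the main theorem of Miyazaki and Pink \cite{MP2}, which uses the following notion.

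\begin{definition}
For an integer $\mathcal A$ prime to a positive integer $M$, the extended multiplicative order $e_M(\mathcal A)$ is the order of $\mathcal A$ in the group $(\Z/M\Z)^\times/\{\pm1\}$.
\end{definition}

\begin{prop}[{\cite[Theorem 1]{MP2}}]\label{prop-MP}
Conjecture $\ref{conj}$ holds for all triples with $\gcd(e_c(a),e_c(b))=1$.
\end{prop}

Further progress has mainly concerned fixed values of $c$.
The conjecture is known for the five known Fermat primes \cite{MP2}, for $c=13$ \cite{MP3}, and for $c=7$ and $97$ \cite{MSS}.
Le and Miyazaki \cite{LeMi} proved that, for each fixed $c$, only finitely many pairs $(a,b)$ give two solutions.
Their proof rests on Ridout's theorem and the Subspace Theorem, and is ineffective.
Miyazaki, Scott and Styer \cite{MSS} made it effective for primes of the form $3\cdot2^r+1$.

Our first result allows the greatest common divisor in Proposition \ref{prop-MP} to be arbitrary, and it does not fix $c$.

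\begin{thm}\label{th1}
Put $E=\gcd(e_c(a),e_c(b))$.
If equation \eqref{abc} has more than one solution, then
\[
\log c<2\cdot10^{13}\,E^2\log(2E),\qquad \log\max\{a,b\}<10^{20}\,E^3\log(2E).
\]
\end{thm}

So each value of $E$ leaves only finitely many triples, all explicitly bounded.
For $E=1$, Proposition \ref{prop-MP} is more precise, since it determines these triples.
On the other hand, $E$ may now grow with $c$.

\begin{cor}\label{cor1}
Conjecture $\ref{conj}$ holds for all triples with $c>2$ and
\[
\gcd(e_c(a),e_c(b))\le 10^{-7}\sqrt{\frac{\log c}{\log\log c}}\,.
\]
\end{cor}

The triples in \eqref{family} have $E=k$ and $\log c>k\log 2$.
Thus the exponent 2 in Theorem \ref{th1} cannot be replaced by a number less than 1.
We have not been able to reach the exponent 1; see Section \ref{sec-rem}.

It is enough to control the orders modulo some of the prime factors of $c$.
For a prime $p$ dividing $c$, and for a non-empty set $S$ of such primes, put
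\[
E_p=\gcd(e_p(a),e_p(b)),\qquad E_S=\lcm\{E_p : p\in S\}.
\]
For any finite set $S$ of primes we write $c[S]=\prod_{p\in S}p^{\nu_p(c)}$, where $\nu_p$ is the $p$-adic valuation.

\begin{thm}\label{th2}
Let $S$ be a non-empty set of prime factors of $c$, and put
\[
K=E_S\biggl(\frac{\log c}{\log c[S]}\biggr)^{2}.
\]
If equation \eqref{abc} has more than one solution, then
\[
\log c<2\cdot10^{13}\,K^2\log(2K),\qquad \log\max\{a,b\}<10^{20}\,K^3\log(2K).
\]
\end{thm}

By \cite[Corollary 2]{MP2}, a fixed $c$ whose $2$-part or $3$-part exceeds $\sqrt c$ admits only finitely many exceptional pairs $(a,b)$.
The next statement is uniform in $c$, applies to any primes, and needs a much smaller part of $c$.

\begin{cor}\label{cor2}
Fix a finite set $S$ of primes and $\varepsilon>0$.
Only finitely many triples with $\log c[S]\ge(\log c)^{3/4+\varepsilon}$ give more than one solution to equation \eqref{abc}, and they can be effectively determined.
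\end{cor}

The least common multiple of the numbers $E_p$ can also be replaced by their maximum, at a small cost.

\begin{cor}\label{cor3}
Put $E^*=\max_{p\mid c}E_p$, and let $\varepsilon>0$.
If equation \eqref{abc} has more than one solution, then
\[
\log c\ll_\varepsilon (E^*)^{2+\varepsilon},\qquad \log\max\{a,b\}\ll_\varepsilon (E^*)^{3+\varepsilon},
\]
with effectively computable constants.
\end{cor}

Note that $E^*$ is less than the greatest prime factor of $c$.
In particular, the theorem of Le and Miyazaki becomes effective.

All these results rest on the following theorem, which has no congruence hypothesis.
It bounds the bases by the exponents on the left-hand sides alone.

\begin{thm}\label{th3}
Let $(x,y,z)$ and $(X,Y,Z)$ be distinct solutions to equation \eqref{abc} with $z\le Z$, and put $N=\max\{xY,Xy\}$.
Then
\[
\log c\le 208\,N^2\log(2N),\qquad z\log c\le 27000\,N^3\log(2N).
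\]
\end{thm}

The idea is as follows.
The polynomials $A^x+B^y$ and $A^X+B^Y$ have $N$ common zeros, counted with multiplicity.
Of these, $\min\{xY,Xy\}$ lie at the origin, and the others are pairs of roots of unity.
At each prime factor of $c$ the point $(a,b)$ is close to a common zero, and by coprimality this zero is never the origin.
An auxiliary polynomial therefore need not vanish at the origin, and this saving is what Runge's method requires.

For Runge's method we refer to \cite{Ru,Lev}; the interpretation of coprimality as integrality with respect to a point is familiar, for example, from \cite{Si}.
We construct the auxiliary polynomial by means of a Bezoutian and residues, which are classical tools (cf.~\cite{SchSt}).
To show that it does not vanish on a certain curve, we use the monodromy approach to polynomials with separated variables (cf.~\cite{Fr,Pa}).
The passage from Theorem \ref{th3} to the other results uses the $p$-adic idea of Miyazaki and Pink \cite{MP2,MP3}, which is to apply Bugeaud's estimate \cite{Bu} with a modulus close to $c^z$.

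In Section \ref{sec-reduce} we normalize the two solutions, and in Section \ref{sec-baker} we bound $N$ in terms of $K$.
Sections \ref{sec-pre} and \ref{sec-aux} prepare the curve and the auxiliary polynomial, and Theorem \ref{th3} is proved in Section \ref{sec-th3}.
The remaining results are deduced in Section \ref{sec-th12}.
The last section contains remarks and problems.
No computer calculation is needed.

\section{Reducing to a normal form}\label{sec-reduce}

We shall use Zsigmondy's theorem \cite{Zs} in the following form.
Let $r>s>1$ be coprime integers and $m\ge2$.
Then $r^m+s^m$ has a prime factor dividing no $r^k+s^k$ with $0<k<m$.
The same holds with minus signs, unless $m=2$ and $r+s$ is a power of 2.

From now on we suppose that
\begin{equation}\label{sys}
a^x+b^y=c^z,\qquad a^X+b^Y=c^Z,
\end{equation}
where $(x,y,z)\ne(X,Y,Z)$ and $z\le Z$.
In each theorem we shall bound $\max\{a,b\}$ by bounding $c^z$.
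Replacing $a$ by $a^{\gcd(x,X)}$ and $b$ by $b^{\gcd(y,Y)}$ does not change $c,z,Z$, does not increase $N$, and replaces each $E_p$ by one of its divisors.
So we may assume that
\begin{equation}\label{gcd}
\gcd(x,X)=\gcd(y,Y)=1.
\end{equation}
If $xY=Xy$, then $x=y$ and $X=Y\ne x$, and \eqref{sys} contradicts Zsigmondy's theorem.
By the symmetry of $a$ and $b$ we may therefore assume that $xY>Xy$.
We put
\begin{gather*}
N=xY,\qquad n=Xy,\qquad \Delta=N-n,\qquad L=\log(2N),\\
\theta=Z/z,\qquad T=z\log c,\qquad \Delta_a=Yz-yZ,\qquad \Delta_b=xZ-Xz .
\end{gather*}
Then $N\ge2$, $\theta\ge1$, each of $x,y,X,Y$ is at most $N$, and
\begin{equation}\label{det}
x\Delta_a+y\Delta_b=z\Delta .
\end{equation}
Let $\Lambda\subset\Z^2$ be the lattice generated by $(x,-y)$ and $(X,-Y)$.

\begin{lem}\label{lattice}
The following hold.
\begin{itemize}
\item[\rm (i)] $\Z^2/\Lambda$ is cyclic of order $\Delta$, and each of $(1,0)$ and $(0,1)$ generates it.
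\item[\rm (ii)] $a^ib^j\equiv\pm1\pmod{c^z}$ for all $(i,j)\in\Lambda$.
In particular, $a^\Delta$ and $b^\Delta$ are congruent to $\pm1$ modulo $c^z$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{gcd}, and (ii) follows on reducing \eqref{sys} modulo $c^z$.
\end{proof}

\begin{lem}\label{inside}
Assume that $T>NL$.
Then the following hold.
\begin{itemize}
\item[\rm (i)] $X/x<\theta<Y/y$. In particular, $y<Y$.
\item[\rm (ii)] $\min\{\Delta_a,\Delta_b\}\ge z/\Delta$.
\item[\rm (iii)] If $z=Z$, then $xy\ne XY$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\theta\ge Y/y$, then also $\theta>X/x$, and we get the contradiction
\[
c^Z=(a^x+b^y)^\theta\ge a^{x\theta}+b^{y\theta}>a^X+b^Y .
\]
Next suppose that $\theta\le X/x$, that is, $\Delta_b\le0$.
Then $b^y<c^{Zy/Y}\le c^{zn/N}$, so that $b^y/c^z<\exp(-T/N)<1/(2N)$.
Hence
\[
c^{xZ}>a^{xX}=c^{zX}(1-b^y/c^z)^X>c^{zX}/2,
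\]
which forces $\Delta_b=0$.
By \eqref{gcd} there is a power $r$ of $c$ with $c^z=r^x$ and $c^Z=r^X$.
Here $X>x$, since $z\le Z$ and the two solutions are distinct.
Now $r^x-a^x=b^y$ and $r^X-a^X=b^Y$.
By Zsigmondy's theorem, $(x,X)=(1,2)$ and $r+a=b^{Y-y}$ is a power of 2.
Then $r$ and $a$ are odd and $4\mid r+a$, so $b^y=r-a\equiv2\pmod4$, and $b^y=2$.
Thus $c^z=r<2^{Y-1}$, contrary to $T>NL$.

(ii) By (i), $\Delta_a$ and $\Delta_b$ are positive.
Modulo $a$ we have $c^{zY}\equiv b^{yY}\equiv c^{Zy}$, and so $c^{\Delta_a}\ge a+1$.
By Lemma \ref{lattice}\,(ii), $c^z\le a^\Delta+1\le c^{\Delta\Delta_a}$.
The same argument modulo $b$ applies to $\Delta_b$.

(iii) Otherwise $\kappa:=x/X=Y/y>1$ and $(a^X)^\kappa-a^X=(b^y)^\kappa-b^y$.
The function $t^\kappa-t$ is strictly increasing for $t\ge1$, so $a^X=b^y$, which is impossible.
\end{proof}

\section{Upper bounds for the exponents}\label{sec-baker}

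Let ${\rm h}$ be the logarithmic height.
For an integer $M>1$ and a nonzero rational number with denominator prime to $M$, let $\nu_M$ be the exponent of the highest power of $M$ dividing its numerator.
The following is the case ${\rm g}=1$, $\mu=4$ of \cite[Theorem 2]{Bu}, in the form used in \cite{MP2}.

\begin{prop}\label{prop-Bu}
Let $M>1$ be an integer, and let $\alpha_1,\alpha_2$ be multiplicatively independent rational numbers congruent to $1$ modulo $M$, and also modulo $4$ if $M$ is even.
Let $H_j\ge\max\{{\rm h}(\alpha_j),\log M\}$ for $j=1,2$.
If $b_1,b_2$ are coprime positive integers and $b'=b_1/H_2+b_2/H_1$, then
\[
\nu_M(\alpha_1^{b_1}-\alpha_2^{b_2})\le\frac{53.6\,H_1H_2}{\log^4M}\bigl(\max\{\log b'+\log\log M+0.64,\ 4\log M\}\bigr)^2 .
\]
\end{prop}

We also quote a general bound of Hu and Le \cite{HuLe}.

\begin{prop}\label{prop-HL}
Every solution to equation \eqref{abc} satisfies
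\[
\max\{x,y,z\}<6500\,(\log\max\{a,b,c\})^3 .
\]
\end{prop}

Since $\max\{a,b,c\}\le c^z$, this gives
\begin{equation}\label{HL}
N<6500^2\,T^6 .
\end{equation}

\begin{lem}\label{baker}
The following hold.
\begin{itemize}
\item[\rm (i)] $E_p$ divides $\Delta$ for every prime factor $p$ of $c$.
\item[\rm (ii)] Let $S$ and $K$ be as in Theorem $\ref{th2}$.
If $c[S]^z\ge4N^2$, then $N\le55000\,K$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\Lambda_p$ be the lattice of all $(i,j)$ with $a^ib^j\equiv\pm1\pmod p$.
By Lemma \ref{lattice}, it contains $\Lambda$, and its index in $\Z^2$ equals both $e_p(a)$ and $e_p(b)$.
So this index is $E_p$, and it divides $\Delta$.

(ii) As $\Z^2/\Lambda$ is cyclic, the lattice $\Lambda_S=\bigcap_{p\in S}\Lambda_p$ has index $E_S$.
Put $M=c[S]^z/\gcd(c[S]^z,\Delta)$.
By the hypothesis,
\begin{equation}\label{Mlow}
M\ge4N,\qquad \log M\ge\tfrac12\,z\log c[S].
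\end{equation}
For $\mathbf w=(i,j)\in\Lambda_S$ put $\alpha=\alpha(\mathbf w)=a^{2i}b^{2j}$.
For each $p\in S$ we have $\alpha\equiv1\pmod p$, and $\alpha\equiv1\pmod 8$ if $p=2$.
Hence, for $\mathbf w\ne0$,
\begin{equation}\label{lte}
\nu_p(\alpha^k-1)=\nu_p(\alpha-1)+\nu_p(k)\qquad(p\in S,\ k\ge1).
\end{equation}
Since $\Delta\mathbf w\in\Lambda$, we have $\alpha^\Delta\equiv1\pmod{c^z}$, and so $\alpha\equiv1\pmod M$.
In particular, ${\rm h}(\alpha)\ge\log M$ if $\mathbf w\ne0$.

Consider the norm $|(i,j)|=|i|\log a+|j|\log b$.
Choose a basis $\mathbf w_1,\mathbf w_2$ of $\Lambda_S$ attaining the successive minima, as is possible in the plane.
Put $\alpha_j=\alpha(\mathbf w_j)$ and $H_j=2|\mathbf w_j|$, so that $H_j\ge{\rm h}(\alpha_j)\ge\log M$.
We have $x\log a<T$ and $Y\log b<\theta T$.
So Minkowski's second theorem gives
\begin{equation}\label{H1H2}
H_1H_2\le8E_S\log a\,\log b\le 8E_S\,\theta T^2/N .
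\end{equation}

After changing the signs of the $\mathbf w_j$, write $(X,-Y)=k(b_1\mathbf w_1-b_2\mathbf w_2)$ with $k\ge1$ and coprime $b_1,b_2\ge0$.
Then $k$ divides $X$ and $Y$, hence also $\Delta$.
The $k$-th power of $\alpha_1^{b_1}\alpha_2^{-b_2}$ is $(a^X/b^Y)^2$, which is congruent to 1 modulo $c^Z$.
By \eqref{lte}, for each prime $p\mid M$,
\[
\nu_p(\alpha_1^{b_1}-\alpha_2^{b_2})\ge Z\nu_p(c)-\nu_p(\Delta)\ge\theta\,\nu_p(M).
\]
Thus $\nu_M(\alpha_1^{b_1}-\alpha_2^{b_2})\ge\lfloor\theta\rfloor\ge\theta/2$.
We claim that
\begin{equation}\label{theta}
\theta/2\le857.6\,H_1H_2/\log^2M .
\end{equation}
If $b_2=0$, then $b_1=1$ and $H_1\ge\lfloor\theta\rfloor\log M$, which gives \eqref{theta}; the case $b_1=0$ is similar.
Otherwise Cramer's rule gives $b_1\le N|\mathbf w_2|/\log2$ and $b_2\le N|\mathbf w_1|/\log2$.
Hence $b'\le2N\le M$, the maximum in Proposition \ref{prop-Bu} equals $4\log M$, and \eqref{theta} follows again.
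Combining \eqref{Mlow}, \eqref{H1H2} and \eqref{theta}, we obtain $N\le64\cdot857.6\,K<55000\,K$.
\end{proof}

\section{Preliminaries for Theorem \ref{th3}}\label{sec-pre}

Both inequalities of Theorem \ref{th3} are clear if $T\le208N^2L$.
So in this and the next two sections we assume that
\begin{equation}\label{big}
T>208\,N^2L .
\end{equation}
In particular, Lemma \ref{inside} applies.

\subsection{The polynomial ring}
Let $A$ and $B$ be indeterminates, and put
\[
U=A^x+B^y,\qquad V=A^X+B^Y .
\]
Give $A$ and $B$ the weights $1/x$ and $\theta/Y$.
By Lemma \ref{inside}\,(i), the polynomial $U^kV^lA^iB^j$ has a single term of greatest weight, namely $A^{xk+i}B^{Yl+j}$.
Hence the polynomials
\begin{equation}\label{basis}
U^kV^lA^iB^j\qquad(k,l\ge0,\ \ 0\le i<x,\ \ 0\le j<Y)
\end{equation}
form a $\Z$-basis of $\Z[A,B]$.
In other words, $\Z[A,B]$ is free of rank $N$ over the polynomial ring $\Z[U,V]$.

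Expand a nonzero $G\in\Z[A,B]$ in the basis \eqref{basis}.
Let $\|G\|$ be the sum of the absolute values of the coefficients.
Let $d^+(G)$ and $d^-(G)$ be the greatest and the least value of $k+\theta l$ among the terms that occur.
For nonzero $\Psi\in\Z[U,V]$ we have
\begin{equation}\label{additive}
d^\pm(\Psi G)=d^\pm(\Psi)+d^\pm(G).
\end{equation}
Also, $d^-(G)\ge\tau$ if and only if $G$ lies in the ideal $\mathfrak a_\tau$ of $\Z[A,B]$ generated by all $U^kV^l$ with $k+\theta l\ge\tau$.

We call a polynomial \emph{homogeneous} if the exponents $(i,j)$ of its monomials $A^iB^j$ lie in one coset of $\Lambda$.
The polynomials $U$ and $V$ are homogeneous.
So each homogeneous component of $G$ is a subsum of its expansion in the basis \eqref{basis}.
The group
\[
\Gamma=\{(\zeta,\zeta')\in(\C^\times)^2:\ \zeta^x=\zeta'^{\,y},\ \zeta^X=\zeta'^{\,Y}\}
\]
has order $\Delta$ and acts on $\C^2$ by multiplication.
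Each of its elements multiplies a homogeneous polynomial by a root of unity.

\begin{lem}\label{jac}
$U$ and $V$ are local coordinates on $\C^2$ at each of the $\Delta$ points of the $\Gamma$-orbit of $(a,b)$.
\end{lem}

\begin{proof}
Their Jacobian determinant $J$ satisfies $ABJ=NA^xB^Y-nA^XB^y$, so it is homogeneous.
By \eqref{sys}, $abJ(a,b)\equiv\Delta a^Xb^y\pmod{c^z}$.
Since $c^z>\Delta$, we get $J(a,b)\ne0$.
\end{proof}

\subsection{An irreducibility lemma}

\begin{lem}\label{irred}
Let $\alpha,\alpha',\beta,\beta'$ be positive integers with greatest common divisor $1$, and let $\lambda>0$.
Then
\[
s^{\alpha}(1-s)^{\alpha'}-\lambda\,t^{\beta}(1-t)^{\beta'}
\]
is irreducible in $\C[s,t]$, unless $\{\alpha,\alpha'\}=\{\beta,\beta'\}$ and $\lambda=1$.
\end{lem}

\begin{proof}
Write the polynomial as $f(s)-g(t)$, and put $m=\alpha+\alpha'$, $m'=\beta+\beta'$ and $d=\gcd(m,m')$.
The only possible finite critical values of $f$ are $0$ and $v_f=f(\alpha/m)>0$.
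Over $v_f$ there is one double point, and the other points are simple.
Define $v_g$ similarly.
Take loops around $0,v_f,v_g,\infty$ along disjoint paths from a base point in the upper half plane.
The polynomial is irreducible if these loops act transitively on the product of the fibres of $f$ and $g$ over the base point.

Number the fibres by $\Z/m\Z$ and $\Z/m'\Z$, so that the loop around $\infty$ adds 1.
The loop around $v_f$ acts on the first fibre by a transposition.
Its product with the $m$-cycle has the cycle type of the loop around 0, namely $(\alpha,\alpha')$.
After shifting the numbering, this transposition therefore interchanges $0$ and $\alpha$.
In the same way, the loop around $v_g$ interchanges $0$ and $\beta$ in the second fibre.

Take any orbit.
It is stable under $(i,j)\mapsto(i+1,j+1)$, so its indicator function is $\chi(i-j)$ for some function $\chi$ of period $d$.
As $\gcd(\alpha,\beta,d)=1$, it suffices to show that $\alpha$ and $\beta$ are periods of $\chi$.
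If $v_f\ne v_g$, then each of the two loops acts on one fibre only, and this is immediate.

Suppose that $v_f=v_g$, so that one loop acts by both transpositions.
Then $\chi(0)=\chi(\alpha-\beta)$ and $\chi(-\beta)=\chi(\alpha)$.
With $e=\chi(\alpha)-\chi(0)$ we find, for $i\in\Z/m\Z$ and $j\in\Z/m'\Z$, that
\begin{align*}
\chi(i-\beta)-\chi(i)&=\begin{cases}e&(i=0),\\-e&(i=\alpha),\\0&\text{otherwise},\end{cases}\\
\chi(\alpha-j)-\chi(-j)&=\begin{cases}e&(j=0),\\-e&(j=\beta),\\0&\text{otherwise}.\end{cases}
\end{align*}
If $e=0$, we are done.
If $e\ne0$, then each left-hand side has period $d$ and takes the value $e$ only once, so $m=m'=d$.
Let $\omega=\exp(2\pi\sqrt{-1}/d)$ and $\hat\chi=\sum_{i\bmod d}\chi(i)\omega^i$.
Summing the two relations against $\omega^i$ and $\omega^{-j}$ gives
\[
(\omega^\beta-1)\hat\chi=e(1-\omega^\alpha),\qquad(\omega^{-\alpha}-1)\hat\chi=e(1-\omega^{-\beta}).
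\]
Eliminating $\hat\chi$, we get $|1-\omega^\alpha|=|1-\omega^\beta|$, whence $\alpha\equiv\pm\beta\pmod d$.
Thus $\{\alpha,\alpha'\}=\{\beta,\beta'\}$, and then $v_f=v_g$ gives $\lambda=1$.
\end{proof}

\subsection{Curves through $(a,b)$}
Let $\xi$ and $\eta$ be coprime positive integers, to be chosen at the end of the proof.
Put
\begin{equation}\label{uv}
u=x\xi+y\eta,\qquad v=X\xi+Y\eta,\qquad \lambda=c^{\,uZ-vz}=c^{\,\xi\Delta_b-\eta\Delta_a}.
\end{equation}
Write $\lambda=\lambda_1/\lambda_2$ with coprime positive integers, one of which is 1, and put
\[
\Phi=\lambda_2V^u-\lambda_1U^v .
\]
Then $\Phi(a,b)=0$.
Since $xv-Xu=\eta\Delta$, the polynomial $\Phi$ is homogeneous.
Let $\mathcal C$ be the curve $\Phi=0$ in $\C^2$.

\begin{lem}\label{curve}
If a homogeneous $G\in\Z[A,B]$ vanishes on an irreducible component of $\mathcal C$, then $\Phi$ divides $G$ in $\Z[A,B]$.
\end{lem}

\begin{proof}
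We have $xv\ne Xu$ and $Yu-yv=\xi\Delta\ne0$, so $\mathcal C$ contains neither coordinate axis.
It meets $UV=0$ only in the finite set $U=V=0$.
On the set where $ABUV\ne0$, put $s=A^x/U$ and $t=A^X/V$.
Then $s/(1-s)=A^x/B^y$ and $t/(1-t)=A^X/B^Y$.
So the fibres of the map $(s,t)$ are the $\Gamma$-orbits.
Moreover,
\[
\frac{V^u}{U^v}=\frac{s^{X\xi}(1-s)^{Y\eta}}{t^{x\xi}(1-t)^{y\eta}} .
\]
The four exponents here have greatest common divisor 1, by \eqref{gcd}.

We check that the exception in Lemma \ref{irred} does not occur.
Since $y<Y$, it would require $Y\eta=x\xi$, $X\xi=y\eta$ and $\lambda=1$.
Then $xy=XY$ and $u=v$, and hence $z=Z$, contrary to Lemma \ref{inside}\,(iii).

Thus all components of $\mathcal C$ map with dense image to one irreducible curve.
It follows that $\Gamma$ permutes these components transitively, and so $G$ vanishes on all of $\mathcal C$.
By Lemma \ref{jac}, the differential of $\Phi$ is nonzero at $(a,b)$.
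So one irreducible factor of $\Phi$ is simple, and by transitivity all of them are.
Therefore $\Phi$ divides $G$ over $\mathbb Q$.
As $\Phi$ is primitive, it does so over $\Z$.
\end{proof}

\section{The auxiliary polynomial}\label{sec-aux}

Let $A',B'$ be two more indeterminates, and put $U'=A'^{\,x}+B'^{\,y}$ and $V'=A'^{\,X}+B'^{\,Y}$.
In this section we use a second weight,
\[
w(A^iB^j)=w(A'^{\,i}B'^{\,j})=i(y+Y)+j(x+X).
\]
It satisfies $w(A^x/B^y)=w(B^Y/A^X)=\Delta>0$.
Put
\[
r_1=(2N)^{-2(y+Y)/N},\qquad r_2=(2N)^{-2(x+X)/N}.
\]
Then $r_1^x/r_2^y=r_2^Y/r_1^X=\rho$, where $\rho=(2N)^{-2\Delta/N}<1$.
For $G\in\Z[A,B,A',B']$ and integers $k,l\ge-1$, define
\[
\langle G\rangle_{k,l}=\frac1{(2\pi\sqrt{-1})^2}\int_{|A'|=r_1}\int_{|B'|=r_2}\frac{G\ dB'\,dA'}{U'^{\,k+1}V'^{\,l+1}} .
\]
This is a polynomial in $A$ and $B$.

\begin{lem}\label{res}
Let $\mathfrak m$ be a monomial in $A'$ and $B'$ with non-negative exponents.
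Then the following hold.
\begin{itemize}
\item[\rm (i)] $\langle\mathfrak m\rangle_{k,l}$ is an integer, and it is $0$ if $k=-1$ or $l=-1$.
\item[\rm (ii)] Put $\mathfrak n=A'^{\,X(l+1)}B'^{\,y(k+1)}$.
If $w(A'B'\mathfrak m)\ge w(\mathfrak n)$, then $\langle\mathfrak m\rangle_{k,l}$ equals $1$ when $A'B'\mathfrak m=\mathfrak n$, and $0$ otherwise.
\item[\rm (iii)] $|\langle\mathfrak m\rangle_{k,l}|\le(2N)^{6n(k/\theta+l+2)}$ for $k,l\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
The number $\langle\mathfrak m\rangle_{k,l}$ is the constant term of
\[
\frac{A'B'\mathfrak m}{\mathfrak n}\Bigl(1+\frac{A'^{\,x}}{B'^{\,y}}\Bigr)^{-k-1}\Bigl(1+\frac{B'^{\,Y}}{A'^{\,X}}\Bigr)^{-l-1},
\]
where the last two factors are expanded by the binomial series.
Their non-constant terms have weights in $\{\Delta,2\Delta,\dots\}$.
This gives the integrality and (ii).
If $k=-1$, then only positive powers of $B'$ occur, and if $l=-1$, then only positive powers of $A'$ occur.
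This proves (i).

For (iii) we first show that $1-\rho\ge(2N)^{-2n/N}$.
Note that $(2N)^{-2/N}\le1-1/N$.
If $2n\le N$, then $\rho\le1/(2N)$, so $1-\rho\ge1-1/N\ge(2N)^{-2n/N}$.
If $2n>N$, then $1-\rho\ge1/N\ge(2N)^{-2n/N}$.
On the torus of integration we therefore have
\begin{align*}
|U'|&\ge r_2^y(1-\rho)\ge(2N)^{-2(xy+2n)/N}\ge(2N)^{-6n/\theta},\\
|V'|&\ge r_1^X(1-\rho)\ge(2N)^{-2(XY+2n)/N}\ge(2N)^{-6n}.
\end{align*}
Here we used $\theta xy<N$, $\theta<N$ and $XY\le nN$.
Since $r_1,r_2<1$ and $\theta\ge1$, assertion (iii) follows.
\end{proof}

In the rest of this section and in the next one, $\tau$ is a parameter tending to infinity.
The constants implied by the $O$-symbols may depend on all the other data.
They disappear in the limit.
Put
\[
\delta=\frac n{8N}.
\]

\begin{lem}\label{aux}
For every sufficiently large $\tau$ there are a nonzero homogeneous $F\in\Z[A,B]$ and an integer $m\ge0$ such that
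\begin{gather*}
d^-(A^mF)\ge\tau,\qquad d^+(F)\le(1-\delta)\tau+O(1),\\
\log\|F\|\le12\,nL\,\tau/\theta+O(\log\tau).
\end{gather*}
\end{lem}

\begin{proof}
Put $P_k=(A'^{\,k}-A^k)/(A'-A)$ and $Q_k=(B'^{\,k}-B^k)/(B'-B)$.
The Bezoutian of $U$ and $V$ is $\mathcal B=P_xQ_Y-P_XQ_y$, that is,
\begin{equation}\label{bez}
\mathcal B=\sum_{i<x,\ j<Y}A^iB^jA'^{\,x-1-i}B'^{\,Y-1-j}-\sum_{i<X,\ j<y}A^iB^jA'^{\,X-1-i}B'^{\,y-1-j},
\end{equation}
where $i,j\ge0$.
It satisfies
\begin{equation}\label{bez2}
(A'-A)\mathcal B=(U'-U)Q_Y-(V'-V)Q_y .
\end{equation}
Let $W_\tau$ be the set of pairs $(k,l)$ of non-negative integers with $k+\theta l<\tau$.
It has $\tau^2/(2\theta)+O(\tau)$ elements.
For $G\in\Z[A,B,A',B']$ and $\psi\in\Z[A',B']$ put
\[
\Theta(G)=\sum_{(k,l)\in W_\tau}\langle G\rangle_{k,l}\,U^kV^l,\qquad F_\psi=\Theta(\psi\mathcal B).
\]
The map $\Theta$ is $\Z[A,B]$-linear.

\smallskip\noindent{\bf Step 1.} {\it For every $\psi$ there is an $m$ with $A^mF_\psi\in\mathfrak a_\tau$.}

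We have $\langle U'G\rangle_{k,l}=\langle G\rangle_{k-1,l}$ and $\langle G\rangle_{-1,l}=0$.
So the sum $\Theta((U'-U)G)$ telescopes, and only multiples of $U^{k+1}V^l$ with $(k+1,l)\notin W_\tau$ remain.
Thus $\Theta((U'-U)G)\in\mathfrak a_\tau$, and similarly $\Theta((V'-V)G)\in\mathfrak a_\tau$.
By \eqref{bez2}, $AF_\psi\equiv F_{A'\psi}$ modulo $\mathfrak a_\tau$.
Hence $A^mF_\psi\equiv F_{A'^{\,m}\psi}$, and the latter is 0 for large $m$ by Lemma \ref{res}\,(ii).

\smallskip\noindent{\bf Step 2.} {\it Let $\mathcal M$ be the set of the monomials $A'^{\,Xl+i}B'^{\,yk+j}$ with $(k,l)\in W_\tau$, $0\le i<X$ and $0\le j<y$.
Then the polynomials $F_{\mathfrak m}$ with $\mathfrak m\in\mathcal M$ are linearly independent.}

The polynomial $U^kV^lA^iB^j$ has a single term of least weight $w$, namely $A^{Xl+i}B^{yk+j}$.
Insert \eqref{bez} into $F_{\mathfrak m}$ and apply Lemma \ref{res}\,(ii).
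A nonzero multiple of $U^kV^lA^iB^j$ can arise from the first sum only if
\[
w(A^{Xl+i}B^{yk+j})\ge w(\mathfrak m)+w(A^{x-X}B^{Y-y})=w(\mathfrak m)+2\Delta .
\]
It can arise from the second sum only if $w(A^{Xl+i}B^{yk+j})>w(\mathfrak m)$ or $A'^{\,Xl+i}B'^{\,yk+j}=\mathfrak m$.
The last case occurs exactly once, with coefficient $-1$.
Thus $F_{\mathfrak m}$ is $-\mathfrak m(A,B)$ plus terms of greater weight, and the claim follows.

\smallskip\noindent{\bf Step 3.} {\it Choice of $\psi$.}

We look for an integral linear combination $\psi$ of the monomials in $\mathcal M$ such that
\[
\langle\psi\mathcal B\rangle_{k,l}=0\qquad\text{for all }(k,l)\in W_\tau\setminus W_{(1-\delta)\tau}.
\]
There are $n\tau^2/(2\theta)+O(\tau)$ unknowns.
By \eqref{bez}, the number of linear equations is at most
\[
(N+n)(2\delta-\delta^2)\,\tau^2/(2\theta)+O(\tau).
\]
Since $(N+n)(2\delta-\delta^2)<n/2$, this is less than half the number of unknowns for large $\tau$.
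By Lemma \ref{res}, the equations have integer coefficients of size $O(\exp(6nL\tau/\theta))$.
Siegel's lemma \cite[Lemma 2.9.1]{BoGu} gives a nonzero solution $\psi$ with coefficients of size $O(\tau^2\exp(6nL\tau/\theta))$.

By Step 2, $F_\psi\ne0$.
It is a linear combination of the products $U^kV^lA^iB^j$, where $(k,l)\in W_{(1-\delta)\tau}$ and $A^iB^j$ runs over a set independent of $\tau$.
So $F_\psi$ satisfies the second asserted inequality, and by Lemma \ref{res}\,(iii) also the third.
It satisfies the first by Step 1.
All three pass to any nonzero homogeneous component $F$ of $F_\psi$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec-th3}

\begin{lem}\label{key}
Let $\xi,\eta$ be coprime positive integers, and define $u$ and $\lambda$ by \eqref{uv}.
Then
\[
T\le208\,\frac u\Delta\,N^2L+32\,N\,|\log\lambda| .
\]
\end{lem}

\begin{proof}
Let $\tau$ be large, and take $F$ and $m$ from Lemma \ref{aux}.

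\smallskip\noindent{\bf Step 1.} {\it Removing the factor $\Phi$.}

Write $F=\Phi^rG$ with $G\in\Z[A,B]$ not divisible by $\Phi$.
Then $G$ is homogeneous.
By Lemma \ref{curve}, it has only finitely many zeros on $\mathcal C$.
Put $\tau'=\tau-r\,d^+(\Phi)$.
By \eqref{additive},
\begin{equation}\label{G1}
d^-(A^mG)\ge\tau',\qquad d^+(G)\le\tau'-\delta\tau+O(1).
\end{equation}
In particular, $\tau'>0$ and $d^+(G)\le\tau$.

Let $g\in\Z[U,V]$ be a coordinate of $G$ with respect to the basis $A^iB^j$ $(i<x,\ j<Y)$, so that $\Phi^rg$ is a coordinate of $F$.
Fix a value of $U$ on the unit circle.
As a polynomial in $V$, the binomial $\Phi$ then has Mahler measure at least 1.
So $g$ has Mahler measure at most $\|F\|$, and its degree in $V$ is at most $\tau/\theta$.
Hence $|g|\le2^{\tau/\theta}\|F\|$ whenever $|U|=|V|=1$, and the same bound holds for the coefficients of $g$.
Since $\log2\le L/2$, we obtain, for large $\tau$,
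\begin{equation}\label{G2}
\log\|G\|\le13\,nL\,\tau/\theta .
\end{equation}

\smallskip\noindent{\bf Step 2.} {\it $G$ has a zero of high multiplicity at $(a,b)$.}

Let $\mu\ge0$ be the multiplicity of $G$ at $(a,b)$, and let $I$ be a nonzero Taylor coefficient of $G$ at $(a,b)$ of total order $\mu$.
Substitute $A=a+c^Zt_1$ and $B=b+c^Zt_2$ with indeterminates $t_1,t_2$.
Then $U$ and $V$ become divisible by $c^z$ and $c^Z$, respectively.
By \eqref{G1}, $A^mG$ becomes divisible by $c^{\lceil z\tau'\rceil}$.
Since $\gcd(a,c)=1$, the polynomial $a+c^Zt_1$ is primitive, and so the same is true of $G$ by Gauss's lemma.
One of the coefficients of the resulting polynomial is $c^{\mu Z}I$.
Therefore
\[
\log|I|\ge\tau'T-\mu\theta T .
\]

On the polydisc $|A-a|\le1$, $|B-b|\le1$ we have $|U|\le2^Nc^z$ and $|V|\le2^Nc^Z$.
Cauchy's inequality, with \eqref{G1} and \eqref{G2}, gives
\[
\log|I|\le13\,nL\,\tau+N\tau\log2+(\tau'-\delta\tau)T+O(1).
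\]
By \eqref{big}, $\delta T/2>13\,nNL>13\,nL+N\log2$.
Comparing the two estimates, we find for large $\tau$ that
\begin{equation}\label{mu}
\mu\ge\frac{\delta\tau}{2\theta}=\frac{n\tau}{16N\theta}.
\end{equation}

\smallskip\noindent{\bf Step 3.} {\it An upper bound for the multiplicity.}

Let $R\in\Z[U,V]$ be the determinant of multiplication by $G$ on the free $\Z[U,V]$-module $\Z[A,B]$.
For complex $U_0,V_0$, the value $R(U_0,V_0)$ is the product of the values of $G$ at the $N$ solutions of $U=U_0$, $V=V_0$, counted with multiplicity.
These solutions stay bounded when $U_0$ and $V_0$ do, since $A$ and $B$ are integral over $\Z[U,V]$.
Let $D$ be the degree of $R$ in $V$.
From the determinant we get
\begin{equation}\label{R}
\log\|R\|\le N\log\|G\|+O(1),\qquad D\le N\tau/\theta+O(1).
\end{equation}
Let $\mathcal R\in\Z[U]$ be the resultant of $\Phi$ and $R$ with respect to $V$, so that
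\[
\mathcal R(U_0)=\lambda_2^{D}\prod_{V_0^u=\lambda U_0^v}R(U_0,V_0).
\]
Thus $\mathcal R(U_0)/\lambda_2^D$ is the product of the values of $G$ at the points of $\mathcal C$ with $U=U_0$, counted with multiplicity.
By Step 1, $\mathcal R$ is not the zero polynomial.

The $\Gamma$-orbit of $(a,b)$ consists of $\Delta$ points of $\mathcal C$.
At each of them $|U|=c^z$, and $G$ has multiplicity $\mu$ because it is homogeneous.
By Lemma \ref{jac}, $U$ is a local coordinate on $\mathcal C$ at each of these points.
So each point contributes to the above product its own factor, which is holomorphic in $U_0$ and vanishes to order at least $\mu$.
The other factors stay bounded.
Hence $\mathcal R$ has at least $\Delta\mu$ zeros on the circle $|U|=c^z$, counted with multiplicity.
As it has integer coefficients, its Mahler measure is at least $\exp(\Delta\mu T)$.

On the other hand, for $|U_0|=1$ we have $|\mathcal R(U_0)|\le\|R\|^u\max\{\lambda_1,\lambda_2\}^D$.
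Therefore
\[
\Delta\mu T\le u\log\|R\|+D\,|\log\lambda| .
\]
Insert \eqref{G2}, \eqref{mu} and \eqref{R}, divide by $\tau/\theta$, and let $\tau\to\infty$.
This gives
\[
\frac{n\Delta}{16N}\,T\le13\,u\,nNL+N\,|\log\lambda| .
\]
Since $n\Delta=n(N-n)\ge N-1\ge N/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th3}$]
First take $(\xi,\eta)=(\Delta_a,\Delta_b)/\gcd(\Delta_a,\Delta_b)$.
Then $\lambda=1$, and $u\le z\Delta$ by \eqref{det}.
Lemma \ref{key} gives $T\le208\,zN^2L$, which is the first assertion.

For the second, note that the linear forms $x\xi+y\eta$ and $\Delta_b\xi-\Delta_a\eta$ have determinant $-z\Delta$, by \eqref{det}.
Minkowski's theorem provides coprime integers $\xi,\eta$ with
\[
|x\xi+y\eta|\le64N\Delta,\qquad|\Delta_b\xi-\Delta_a\eta|\le\frac z{64N}.
\]
If $\xi\eta\le0$, then $|\Delta_b\xi-\Delta_a\eta|\ge\min\{\Delta_a,\Delta_b\}$, contrary to Lemma \ref{inside}\,(ii).
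So we may take $\xi$ and $\eta$ positive.
Now $u\le64N\Delta$ and $|\log\lambda|\le T/(64N)$, and Lemma \ref{key} gives
\[
T\le208\cdot64\,N^3L+T/2 .
\]
Hence $T\le26624\,N^3L$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec-th12}

We keep the notation of Section \ref{sec-reduce}, but no longer assume \eqref{big}.
Recall that $\log\max\{a,b,c\}\le T$.

\begin{proof}[Proof of Theorem $\ref{th2}$]
Put $\sigma=\log c[S]/\log c$, so that $K\ge\sigma^{-2}\ge1$.
Suppose first that $c[S]^z<4N^2$.
Then \eqref{HL} gives $\sigma T<37+12\log T$.
The right-hand side is less than $10\sqrt T$ if $T\ge100$.
Hence $T\le100K$, and both assertions hold.

Otherwise $N\le55000K$ by Lemma \ref{baker}\,(ii), and so $L\le17\log(2K)$.
The assertions follow from Theorem \ref{th3}, because
\[
208\cdot55000^2\cdot17<2\cdot10^{13},\qquad27000\cdot55000^3\cdot17<10^{20}.\qedhere
\]
\end{proof}

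\begin{proof}[Proof of Theorem $\ref{th1}$ and Corollary $\ref{cor1}$]
Let $S$ be the set of all prime factors of $c$.
Each $E_p$ divides $E$, so $K=E_S\le E$, and Theorem \ref{th1} follows from Theorem \ref{th2}.
Under the hypothesis of Corollary \ref{cor1} we have $\log(2E)\le\log\log c$.
Hence $2\cdot10^{13}E^2\log(2E)<\log c$, and there is at most one solution.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor2}$]
Apply Theorem \ref{th2} to the set of those primes in $S$ which divide $c$.
Since $E_p<p$, we have $K\ll_S(\log c)^{1/2-2\varepsilon}$.
The first inequality of the theorem now bounds $c$, and hence $K$.
The second one bounds $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor3}$]
Let $d(\Delta)$ be the number of divisors of $\Delta$, so that $d(\Delta)\ll_\varepsilon N^\varepsilon$ for every $\varepsilon>0$.
Group the prime factors $p$ of $c$ by the value of $E_p$.
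By Lemma \ref{baker}\,(i) there are at most $d(\Delta)$ groups.
So one group $S$ satisfies $\log c[S]\ge(\log c)/d(\Delta)$, and for it $K\le E^*d(\Delta)^2$.

If $c[S]^z<4N^2$, then \eqref{HL} gives
\[
T<d(\Delta)\log(4N^2)\ll N^{1/12}\ll\sqrt T,
\]
and so $T\ll1$.
Otherwise Lemma \ref{baker}\,(ii) gives $N\le55000\,E^*d(\Delta)^2$.
Hence $N\ll_\varepsilon(E^*)^{1+\varepsilon}$ for every $\varepsilon>0$, and Theorem \ref{th3} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

Our results apply to Pillai's equation.
Let $a,b,c$ be pairwise coprime and greater than 1, and suppose that $a^x-b^y=c$ has two solutions.
Theorem \ref{th1} for the triple $(c,b,a)$ shows that, with $e=e_a(b)$,
\[
\log a<2\cdot10^{13}\,e^2\log(2e),\qquad\log\max\{b,c\}<10^{20}\,e^3\log(2e).
\]
In particular, each value of $e_a(b)$ leaves only finitely many such triples, uniformly in $a$.

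We have not proved Conjecture \ref{conj}, nor that only finitely many triples outside \eqref{family} give two solutions.
A typical remaining case is $x=y=z=X=1$, where \eqref{sys} leads to
\[
b^Y-b=c^Z-c .
\]
Here Theorem \ref{th3} gives $\log c\ll Y^2\log Y$.
The known estimates for linear forms in two logarithms bound $Y$ only by a multiple of $\log c$, so a range of values of $Y$ is left open.
The constants in our theorems are also far too large to permit a search of the remaining triples for any given $E>1$.

We close with two questions suggested by the proofs.
By \eqref{family}, the bound in (ii) would be best possible.

\begin{prob}
Suppose that equation \eqref{abc} has more than one solution, and let $E$ be as in Theorem $\ref{th1}$.
\begin{itemize}
\item[\rm (i)] Is it true that $\log\max\{a,b\}\ll E^2\log(2E)$\,$?$
\item[\rm (ii)] Is it true that $\log\max\{a,b,c\}\ll E$\,$?$
\end{itemize}
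\end{prob}

\end{document}
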